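\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Sana}{\mathsf{Space}_{\mathsf{ana}}}
\newcommand{\Gana}{\mathsf{Gpd}_{\mathsf{ana}}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tint}{{\textstyle\int}}
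\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\colim}{colim}

\title{The derivator of spaces and anafunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 0-types of the constructive Kan--Quillen model structure are setoids, and Shulman has given evidence that the universal property of spaces forces this.
We show that it does not, provided derivators detect isomorphisms one object at a time, as they do in Grothendieck's definition.
The free cocompletion of a point then exists constructively and satisfies descent.
Its 0-types are the sets, and its 1-types are the groupoids with anafunctors between them.

Interpreted in any Grothendieck topos, this homotopy theory is Lurie's $\infty$-topos of sheaves, with no hypercompletion.
In particular, Cisinski's theorem on the minimal basic localizer has no constructive proof.
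These results settle Shulman's three conjectures about anafunctors: two hold, and the third holds after a necessary correction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

What is a space, for a mathematician who has sets but no axiom of choice?
Simplicial sets still carry a Kan--Quillen model structure~\cite{Hen,GSS}.
However, its weak equivalences come with chosen witnesses, so an equivalence relation need not be equivalent to its quotient, and the 0-types are setoids.
For the same reason, interpreting this theory in a topos of sheaves does not produce the homotopy theory of sheaves of spaces.

Shulman~\cite{Shu} proposed to decide what spaces should be by a universal property.
Classically, Heller~\cite{Hel} and Cisinski~\cite{Cis08} characterized them as the free cocompletion of a point among derivators.
Shulman showed that setoids form a derivator, and argued that a constructive free cocompletion of a point should therefore contain them.
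As a possible way out, he conjectured that groupoids and $\infty$-groupoids, with \emph{anafunctors} as morphisms, form exact left derivators $\Gana$ and $\Sana$ whose 0-types are the sets, and that $\Sana$ is free among derivators that respect anafunctors~\cite[Conjectures 8.2--8.4]{Shu}.

Our starting point is one of the axioms.
In Grothendieck's definition (see e.g.~\cite{Cis03}), a morphism of $A$-shaped diagrams is invertible as soon as it is invertible at each object of $A$.
In~\cite{Shu} it has to be invertible at all objects simultaneously, as a family indexed by the set $A_0$.
Without choice these axioms differ, and setoids satisfy only the second.
We call a left derivator \emph{pointwise} if it satisfies the first.

\begin{thm}\label{main}
Constructively, there is a pointwise left derivator $\Sana$ with the following properties.
\begin{enumerate}
\item For every pointwise left derivator $\D$, evaluation at the point is an equivalence from the category of cocontinuous morphisms $\Sana\to\D$ to $\D(\one)$.
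\item Its objects are presented by Kan complexes, and its morphisms by spans whose left leg is a Kan fibration each of whose fibers is contractible in $\Sana$.
It has homotopy pullbacks, and its colimits are universal and satisfy descent.
\item Its 0-truncated objects form $\Set$, and its 1-truncated objects form a left derivator $\Gana$ of groupoids and anafunctors.
\item Interpreted in a Grothendieck topos, it presents the associated 1-localic $\infty$-topos.
\end{enumerate}
\end{thm}

Part (iv) says that the universal property selects the semantics one would want.
It also has an unexpected consequence.
The obvious definition of $\Sana$ is to invert the maps that induce bijections on homotopy groups.
In a topos this gives the Joyal--Jardine theory~\cite{Jar}, which is the hypercompletion of the $\infty$-topos in (iv).
We will see that it too satisfies Conjecture 8.3 of~\cite{Shu}, but in general it is not free.
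Thus Grothendieck's conjecture that the weak homotopy equivalences form the minimal basic localizer, proved classically by Cisinski~\cite{Cis04}, fails in some toposes, including Boolean ones.

Two limitations should be stated at once.
First, ``pointwise'' in (i) cannot be weakened to the definition of \emph{ana-derivator} suggested in~\cite{Shu} (Example~\ref{literal}); this is the correction to Conjecture 8.4.
Second, infinite limits are not available in general, since ZF does not prove that $\Gana$ is complete (see~\cite[\S8]{Shu}).
We do show that the weak choice axiom WISC makes $\Gana$ a full derivator, which answers a question raised there.
We do not decide whether WISC does the same for $\Sana$.

The weak equivalences of $\Sana$ are defined as the least class $\W$ with certain closure properties (\S\ref{sec:loc}).
We identify $\W$ with Grothendieck's minimal basic localizer (\S\ref{sec:basic}), and this leads to the universal property (\S\S\ref{sec:der}--\ref{sec:free}).
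The main difficulty is that a class defined in terms of colimits has no evident reason to respect pullbacks.
Classically one recognizes it by homotopy groups, but by (iv) this is impossible here.
Instead we show in \S\ref{sec:exact} that the maps whose action on \emph{path spaces} lies in $\W$ have the same closure properties as $\W$.
Minimality then forces $\W$ to be stable under taking path spaces, and exactness follows.
Limits are treated in \S\ref{sec:limits} and sheaves in \S\ref{sec:sheaves}.

Many of the ingredients are constructive versions of classical ones.
The elementary theory of basic localizers and their Kan extensions is due to Grothendieck and Maltsiniotis~\cite{Mal}, and their comparison with simplicial sets to Cisinski~\cite{Cis04}.
We use Quillen's proofs of his Theorems A and B~\cite{Qui} and Rezk's sharp maps~\cite{Rez}.
The path space construction is modeled on work of Bousfield and Dror Farjoun on localizing loop spaces~\cite{Bou,Far}; see also~\cite{CPS,CORS}, and~\cite{ABFJ} for the link with left exactness.
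Those authors have localization functors at their disposal, which we do not.

In other directions, Sattler~\cite{Sat} has announced a constructive model of homotopy type theory in higher setoids, and~\cite{CHS} constructs sheaf models of type theory constructively.
Higher toposes whose 0-types form a given realizability topos are studied in~\cite{AE,AAB,Mar}.

\subsection*{Background theory}
We work in IZF with a universe, or in the internal logic of an elementary topos with a natural numbers object and a universe.
Neither choice nor excluded middle is assumed unless we say so.
Simplicial sets and indexing categories are small.
The words ``each'' and ``there exists'' never carry an implicit choice of witnesses.
A set is \emph{projective} if every surjection onto it, from a set of any size, splits.
A \emph{weak equivalence} of categories is a fully faithful and essentially surjective functor.

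\section{Localizers}\label{sec:loc}

We begin with the known constructive homotopy theory of simplicial sets.
A monomorphism is \textbf{complemented} if it is a decidable inclusion in each degree.

\begin{thm}[{\cite[Theorem 1.1 and \S\S2.1--2.2]{Hen}}]
There is a proper cartesian model structure on $\sSet$ whose fibrations (Kan fibrations) and trivial fibrations are the maps admitting a function that fills horns and boundaries, respectively.
Its cofibrant objects are those in which degeneracy is decidable, and it has functorial factorizations given by the small object argument of length $\omega$.
The forgetful functor to semisimplicial sets preserves and reflects weak equivalences.
It is a right Quillen equivalence to a weak model category whose cofibrations are the complemented monomorphisms.\qed
\end{thm}

We call the weak equivalences of this model structure \textbf{strong equivalences}.
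For a span $X_1\leftarrow X_0\to X_2$, let $\Cyl(X_\bullet)=X_1\cup(X_0\times\Delta^1)\cup X_2$ be its double mapping cylinder.
The \textbf{telescope} of a sequence $X_0\to X_1\to\cdots$ is the double mapping cylinder of
$\sum_{n\text{ even}}X_n\leftarrow\sum_n X_n\to\sum_{n\text{ odd}}X_n$, where $X_n$ is sent to $X_n$ and $X_{n+1}$.
The \textbf{fat realization} $\|Z\|$ of a simplicial object $Z$ in $\sSet$ is the coend of $Z_n\times\Delta^n$ over the injective simplicial operators.
The following maps are strong equivalences.
\begin{itemize}[leftmargin=4em]
\item[(K1)] The projections $X\times\Delta^n\to X$, and hence all simplicial homotopy equivalences.
\item[(K2)] The map from $\Cyl(X_\bullet)$ to the pushout, if one leg of the span is a complemented monomorphism; and the map from the telescope of a sequence of complemented monomorphisms to its colimit.
\item[(K3)] The map $\|X\|\to X$, for a simplicial set $X$ viewed as a levelwise discrete simplicial object.
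\end{itemize}
Indeed, (K1) reduces to cofibrant $X$ because trivial fibrations are stable under pullback.
For (K2), the forgetful functor preserves colimits, and these are homotopy colimits of semisimplicial sets.
The map in (K3) is the counit of the Quillen equivalence.

\begin{defn}
A \textbf{localizer} is a class $\V$ of maps of simplicial sets such that:
\begin{itemize}[leftmargin=4em]
\item[(S1)] $\V$ contains the strong equivalences and has the 2-out-of-6 property.
\item[(S2)] A sum $\sum_{i\in I}f_i$ lies in $\V$ if each $f_i$ does.
\item[(S3)] $\Cyl$ sends a map of spans with components in $\V$ to a map in $\V$.
\end{itemize}
We write $\W$ for the intersection of all localizers.
A simplicial set $X$ is \textbf{$\V$-contractible} if $X\to\Delta^0$ lies in $\V$.
\end{defn}

\begin{eg}\label{cech}
For a surjection $E\to B$, the map to $B$ from its \v{C}ech nerve is a sum of maps each of which is a homotopy equivalence.
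So it lies in $\W$, although it is a strong equivalence only if $E\to B$ splits.
With choice, the strong equivalences satisfy (S2).
Thus $\W$ is the class of strong equivalences exactly when the axiom of choice holds.
\end{eg}

\begin{lem}\label{glue}
Let $\V$ be a localizer.
\begin{enumerate}
\item Pushouts along complemented monomorphisms, and colimits of sequences of complemented monomorphisms, send maps of diagrams with components in $\V$ to maps in $\V$.
\item The complemented monomorphisms in $\V$ are closed under sums, pushouts and $\omega$-composites.
\item Fat realization sends maps that are levelwise in $\V$ to maps in $\V$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from (K2), (S2) and (S3).
For (ii), compare $A=A\to C$ with $B\leftarrow A\to C$, and a constant sequence with the given one.
If $f\in\V$, then $f\times\Delta^n\in\V$ by (K1), and $f\times\partial\Delta^n\in\V$ by (i) and induction on cells.
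Since $\|Z\|$ is built by attaching $Z_n\times\Delta^n$ along $Z_n\times\partial\Delta^n$ for $n=0,1,\dots$, part (iii) follows from (i).
\end{proof}

For a vertex $z$ of $Z$, let $\Delta^0\to Z\langle z\rangle\to Z$ be the functorial factorization of $z$ as an anodyne map followed by a Kan fibration.
A map $P\to Z$ has a \textbf{fiber} $P_z$ and a \textbf{homotopy fiber} $P\times_Z Z\langle z\rangle$.
The \textbf{path space} $Z(z,z')$ is the fiber of $Z\langle z\rangle$ over $z'$.
By right properness, homotopy fibers and path spaces are invariant under strong equivalences and under moving the vertices along edges.
For a Kan fibration, each fiber is strongly equivalent to the homotopy fiber.

\begin{defn}
A map $P\to Z$ is \textbf{$\V$-sharp} if for each simplex $\sigma:\Delta^n\to Z$ and each $k\in[n]$, the inclusion $P_{\sigma(k)}\to\sigma^*P$ lies in $\V$.
\end{defn}

Kan fibrations are $\V$-sharp,again by right properness.

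\begin{lem}\label{sharp}
If $P\to Z$ is $\V$-sharp, then each map $P_z\to P\times_Z Z\langle z\rangle$ lies in $\V$.
\end{lem}
\begin{proof}
Let $\sigma:\Delta^n\to Z$, and let $L\subseteq\Delta^n$ be a union of $r\ge1$ faces, of any dimensions, all containing the vertex $k$.
We claim that $P_{\sigma(k)}\to P\times_Z L$ lies in $\V$.
For $r=1$ this is the hypothesis.
For $r>1$, the last face meets the union of the others in a union of $r-1$ faces containing $k$, so the claim follows by induction and Lemma~\ref{glue}(i).

It follows that $P\times_Z-$ sends horn inclusions over $Z$ to complemented monomorphisms in $\V$.
This functor preserves colimits, and $\Delta^0\to Z\langle z\rangle$ is an $\omega$-composite of pushouts of sums of horn inclusions.
Now apply Lemma~\ref{glue}(ii).
\end{proof}

\begin{lem}[{cf.~\cite{CPS}}]\label{puppe}
Let $Q_\bullet\to Y_\bullet$ be a map of spans whose components are Kan fibrations.
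Suppose that $Q_0\to Q_1$ and $Q_0\to Q_2$ induce maps in $\V$ on the fiber over each vertex of $Y_0$.
Then $\Cyl(Q_\bullet)\to\Cyl(Y_\bullet)$ is $\V$-sharp.
\end{lem}
\begin{proof}
Over $Y_1$ and $Y_2$ this map is a Kan fibration.
Any other simplex is a pair $\sigma=(y,t)$ with $y$ in $Y_0$ and $t:\Delta^n\to\Delta^1$ nonconstant.
Let $y_1$ and $y_2$ be the faces of $y$ on which $t$ is $0$ and $1$, respectively.
Then $\sigma^*\Cyl(Q_\bullet)$ is the pushout of
\[ y^*Q_0\longleftarrow y_1^*Q_0+y_2^*Q_0\longrightarrow y_1^*Q_1+y_2^*Q_2. \]
The left map is a complemented monomorphism and the right map lies in $\V$.
Hence $y^*Q_0\to\sigma^*\Cyl(Q_\bullet)$ lies in $\V$, and so do its restrictions to the fibers over the vertices of $\Delta^n$.
Since $Q_0\to Y_0$ is $\V$-sharp, we conclude by 2-out-of-3.
\end{proof}

\section{Basic localizers}\label{sec:basic}

Derivators are indexed by categories, so we need to describe localizers in terms of categories as well.
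For $p:X\to A$, write $X/a$ for the comma category $(p/a)$, and $\Lambda_AX:A\to\Cat$ for the diagram $a\mapsto X/a$.
The functor $\Lambda_A:\Cat/A\to\Cat^A$ is left adjoint to the Grothendieck construction $\tint$.
The unit $X\to\tint\Lambda_AX$ and the components $(\tint E)/a\to E(a)$ of the counit all have right adjoints.

\begin{defn}
A \textbf{basic localizer} is a class $\B$ of functors such that:
\begin{itemize}[leftmargin=4em]
\item[(L1)] $\B$ contains the identities and has the 2-out-of-6 property.\footnote{Grothendieck's saturation condition is formally weaker. For our unprovability result, the stronger condition gives the stronger conclusion.}
\item[(L2)] If $A$ has a terminal object, then $A\to\one$ lies in $\B$.
\item[(L3)] A functor $X\to Y$ over $A$ lies in $\B$ if each $X/a\to Y/a$ does.
\end{itemize}
A category $A$ is \textbf{aspherical} if $A\to\one$ lies in $\B$.
\end{defn}

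\begin{lem}[{cf.~\cite[\S1.1]{Mal}}]\label{elementary}
Let $\B$ be a basic localizer.
\begin{enumerate}
\item A functor $X\to A$ lies in $\B$ if each $X/a$ is aspherical. In particular, $\B$ contains the weak equivalences of categories.
\item $\B$ contains every functor that is invertible up to zigzags of natural transformations, hence every functor with an adjoint.
\item If $E\to F$ in $\Cat^A$ has components in $\B$, then $\tint E\to\tint F$ lies in $\B$.
\item $\B$ is closed under taking opposites.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from (L2) and (L3).
It applies to $A\times[1]\to A$, so of two functors joined by a natural transformation, one lies in $\B$ if the other does.
Thus (ii) follows by 2-out-of-6, and (iii) follows from (ii) and (L3).
The twisted arrow category of $A$ is split opfibered over both $A$ and $A\op$, with fibers having initial objects.
Its two projections therefore lie in $\B$, and they are natural in $A$, which gives (iv).
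\end{proof}

Let $\el X$ denote the category of simplices of a simplicial set $X$.
Taking last vertices gives natural maps $\el NA\to A$ and $N\el X\to X$.

\begin{prop}\label{basic-to-simp}
If $\B$ is a basic localizer, then $\V=\el^{-1}\B$ is a localizer, and each functor $\el NA\to A$ lies in $\B$.
\end{prop}
\begin{proof}
If $A$ has a terminal object, then appending it to simplices defines an endofunctor of $\el NA$ that receives natural transformations from the identity and from a constant functor.
So $\el NA$ is aspherical in this case.
Since $(\el NA)/a\cong\el N(A/a)$ in general, the second assertion follows.
Likewise the comma categories of $\el(X\times\Delta^1)\to\el X$ are of the form $\el(\Delta^n\times\Delta^1)$.
Hence $X\times\Delta^1\to X$ lies in $\V$, and a map homotopic to one in $\V$ lies in $\V$.
In particular, $\V$ contains the homotopy equivalences, such as the horn inclusions.
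Axiom (S2) is (L3) for discrete $A$.

Next, let $X:J\to\sSet$ have colimit $Z$.
The functor $\tint\el X\to\el Z$ is a split fibration, whose fiber over $\sigma$ is the category of pairs $(j,x)$ with $x$ a simplex of $X(j)$ mapping to $\sigma$.
If these fibers are aspherical, the functor lies in $\B$ by Lemma~\ref{elementary}(iii) and (iv).
Consequently, a map with components in $\V$ between two such diagrams induces a map in $\V$ on colimits.
We use this in three cases.
\begin{itemize}
\item For a pushout of $B\leftarrow A\to C$ with $A\to B$ a complemented monomorphism, the fiber over a simplex outside $C$ is a point.
The fiber over a simplex of $C$ has a coreflective subcategory with a terminal object, obtained by omitting the objects in $B$.
Since cylinder projections lie in $\V$, this proves (S3).
\item For a sequence of complemented monomorphisms, each fiber has an initial object.
With the previous case, this shows that $\V$ contains all $\omega$-composites of pushouts of sums of horn inclusions.
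\item For the colimits $X=\colim\Delta^n$ and $N\el X=\colim N\el\Delta^n$, both indexed by $\el X$, each fiber is a coslice of $\el X$.
As $N\el\Delta^n\to\Delta^n$ lies in $\V$, so does $N\el X\to X$.
\end{itemize}

It remains to show that trivial fibrations lie in $\V$.
By Lemma~\ref{elementary}(i), it suffices to show that if $X\to\Delta^0$ is a trivial fibration then it lies in $\V$.
The simplicial set $N\el X$ is cofibrant, because it is decidable whether a simplicial operator is an identity.
Hence $N\el X\to X$ is homotopic to a constant map, which must then lie in $\V$.
Now apply 2-out-of-6 to $N\el X\to\Delta^0\to X\to\Delta^0$.
\end{proof}

\begin{thm}\label{correspondence}
The assignments $\V\mapsto N^{-1}\V$ and $\B\mapsto\el^{-1}\B$ are inverse bijections between localizers and basic localizers.
Moreover, each map $N\el X\to X$ lies in every localizer.
\end{thm}
\begin{proof}
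Let $\V$ be a localizer.
Then $N^{-1}\V$ satisfies (L1), and (L2) by (K1).
For (L3), let $T(Z)$ be the result of taking the fat realization of a bisimplicial set $Z$ in both directions; the order is immaterial.
By (K3) and Lemma~\ref{glue}(iii), $T$ sends a map into $\V$ if all its rows, or all its columns, lie in $\V$.

Following Quillen, for $p:X\to A$ let $Z(X)_{n,m}$ consist of a chain $x_0\to\dots\to x_m$ together with a chain $px_m\to a_0\to\dots\to a_n$.
For fixed $m$, the projection $Z(X)_{\bullet,m}\to N_mX$ is a sum of maps $N(px_m/A)\to\Delta^0$.
So the natural map $T(Z(X))\to NX$ lies in $\V$.
For fixed $n$, a functor $X\to Y$ over $A$ induces a sum of maps $N(X/a_0)\to N(Y/a_0)$.
This proves (L3).

Proposition~\ref{basic-to-simp} now shows that $N\el$ sends strong equivalences into $\V$.
To prove that $N\el X\to X$ lies in $\V$, we may therefore assume that $X$ is a cell complex.
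The functor $N\el$ preserves colimits and complemented monomorphisms, so Lemma~\ref{glue} reduces the claim to simplices, where it holds by (K1).
Thus $\el^{-1}N^{-1}\V=\V$, while $N^{-1}\el^{-1}\B=\B$ by Proposition~\ref{basic-to-simp}.
\end{proof}

From now on we use one letter for a localizer and the corresponding basic localizer.
In particular, $\W$ is the minimal basic localizer.

\begin{cor}\label{fiberwise}
A map $P\to Q$ over $Z$ lies in $\V$ if it induces maps in $\V$ on all homotopy fibers.
\end{cor}
\begin{proof}
We may assume that $P$ and $Q$ are Kan fibrations over $Z$.
Then $\sigma^*P\to\sigma^*Q$ lies in $\V$ for each simplex $\sigma$.
Since $(\el P)/\sigma\cong\el\sigma^*P$, we can apply (L3) over $\el Z$.
\end{proof}

\section{The minimal localizer is exact}\label{sec:exact}

Here $\pi_0X$ denotes the \emph{set} of components of $X$, that is, the quotient of $X_0$ by the edges.

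\begin{defn}
For a localizer $\V$, let $\V^+$ consist of the maps $f:X\to Y$ such that $\pi_0f$ is bijective and $X(x,x')\to Y(fx,fx')$ lies in $\V$ for all vertices $x,x'$.
We call $\V$ \textbf{exact} if $\V\subseteq\V^+$.
\end{defn}

\begin{lem}\label{plus-fibers}
Let $f:X\to Y$ lie in $\V^+$.
\begin{enumerate}
\item For any $P\to X$ and any vertex $x$, the map $P\times_XX\langle x\rangle\to P\times_YY\langle fx\rangle$ lies in $\V$.
\item The homotopy fibers of $f$ are $\V$-contractible, and $f\in\V$.
\end{enumerate}
\end{lem}
\begin{proof}
The map in (i) is a map of Kan fibrations over $P$.
On fibers it is the action of $f$ on path spaces, so Corollary~\ref{fiberwise} applies.
Taking $P=X$ shows that the homotopy fiber over $fx$ is $\V$-contractible.
Each vertex of $Y$ is connected to some $fx$, so (ii) follows, using Corollary~\ref{fiberwise} again.
\end{proof}

The following is the key step of the paper.

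\begin{thm}\label{shift}
If $\V$ is a localizer, then so is $\V^+$.
\end{thm}
\begin{proof}
Strong equivalences lie in $\V^+$.
If $gf$ and $hg$ lie in $\V^+$, then $f$, $g$ and $h$ are bijective on components.
Their actions on path spaces can therefore be tested at vertices coming from the domain of $f$, where 2-out-of-6 for $\V$ applies.
This proves (S1).

The path space from $(i,x)$ to $(j,x')$ in $\sum_iX_i$ is, up to natural strong equivalence, the sum of $X_i(x,x')$ over the subsingleton $\{*\mid i=j\}$.
So (S2) for $\V^+$ follows from (S2) for $\V$.

For (S3), let $f_\bullet:X_\bullet\to Y_\bullet$ be a map of spans with components in $\V^+$.
Using mapping cylinders, we may assume that all legs are complemented monomorphisms.
By (K2) it then suffices to treat the induced map $f:X\to Y$ of pushouts.
This is bijective on components, since $\pi_0$ preserves pushouts.

Fix a vertex $x$ of $X$, and put $P=X\langle x\rangle$ and $P_i=P\times_XX_i$.
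Thus $P$ is the pushout of the span $P_\bullet$, whose legs are complemented monomorphisms.
Factor the composites $P_i\to X_i\to Y_i$ functorially as strong equivalences $P_i\to Q_i$ followed by Kan fibrations $Q_i\to Y_i$.
By Lemma~\ref{plus-fibers}(i), for each vertex $x'$ of $X_i$ the map
\[ P_{x'}\longrightarrow(Q_i)_{fx'} \tag{$*$} \]
lies in $\V$.
Taking $x'$ in $X_0$ and using 2-out-of-3, we find that $(Q_0)_y\to(Q_i)_y$ lies in $\V$ for $y=fx'$ and $i=1,2$.
Since $\pi_0f_0$ is surjective, the same holds for every vertex $y$ of $Y_0$.

By Lemma~\ref{puppe}, the map $\Cyl(Q_\bullet)\to\Cyl(Y_\bullet)$ is $\V$-sharp.
By Lemma~\ref{sharp}, for $i=1,2$ the map from $(Q_i)_{fx'}$ to the corresponding homotopy fiber lies in $\V$.
But $\Cyl(P_\bullet)\to\Cyl(Y_\bullet)$ is strongly equivalent both to this sharp map and to $P\to Y$, compatibly with the inclusion of $P_{x'}$.
Together with $(*)$, this shows that
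\[ X(x,x')=P_{x'}\longrightarrow P\times_YY\langle fx'\rangle \]
lies in $\V$ for each vertex $x'$ of $X_1$ or $X_2$, hence for each vertex of $X$.
Finally, $P\to Y\langle fx\rangle$ is a strong equivalence over $Y$.
It identifies the displayed map, up to strong equivalence, with $X(x,x')\to Y(fx,fx')$.
\end{proof}

\begin{cor}\label{exact}
The minimal localizer $\W$ is exact.
\end{cor}
\begin{proof}
It is contained in every localizer, and $\W^+$ is one.
\end{proof}

\begin{eg}
The maps whose domain is inhabited if their codomain is form a localizer $\W_{-1}$.
So we have localizers $\W_{n+1}=\W_n^+$ and $\W_\infty=\bigcap_n\W_n$.
By induction, for $0\le n\le\infty$ the class $\W_n$ consists of the maps inducing bijections on $\pi_0$ and on the homotopy groups of degree at most $n$, at all base points.
Clearly $\W_\infty$ is exact.
Since $(-)^+$ is monotone, every exact localizer lies between $\W$ and $\W_\infty$.
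\end{eg}

For the rest of this section, let $\V$ be exact.

\begin{prop}\label{brown}
A map lies in $\V$ if and only if each of its homotopy fibers is $\V$-contractible.
For any $A$, the diagrams $A\to\sSet$ whose values are Kan complexes form a category of fibrant objects in the sense of~\cite{Bro}.
Its fibrations are the maps each of whose components is a Kan fibration, and its weak equivalences are the maps with components in $\V$.
\end{prop}
\begin{proof}
The first claim follows from Lemma~\ref{plus-fibers}(ii) and Corollary~\ref{fiberwise}.
It implies that the Kan fibrations in $\V$ are stable under pullback.
The other axioms come from the model structure, with $X^{\Delta^1}$ as path object.
\end{proof}

In particular, homotopy pullbacks in the Kan--Quillen model structure are invariant under $\V$.
We call a square \textbf{cartesian} if its map to the homotopy pullback lies in $\V$.
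By Corollary~\ref{fiberwise}, it is equivalent to ask that it induce maps in $\V$ on homotopy fibers.
We use the same word for squares of categories, via the nerve.
The \textbf{homotopy colimit} of $Y:A\to\sSet$ is $\tint\el Y$; this will be justified by Proposition~\ref{kan}.

\begin{thm}\label{descent}
Homotopy colimits are universal and satisfy descent:
\begin{enumerate}
\item For $F:A\to\Cat$, any $K\to N\tint F$ is the homotopy colimit of its homotopy pullbacks to the $NF(a)$.
\item If $P\to Y$ in $\sSet^A$ has cartesian naturality squares, then for each $a$ the square from $\el P(a)\to\el Y(a)$ to $\tint\el P\to\tint\el Y$ is cartesian.
\end{enumerate}
\end{thm}
\begin{proof}
In (i) we may assume that $K\to N\tint F$ is a Kan fibration.
Regard $\el K$ as a category over $A$ by taking last vertices.
Then $(\el K)/a$ is the category of simplices of the pullback of $K$ to $N((\tint F)/a)\simeq NF(a)$.
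So $\Lambda_A\el K$ is the diagram of homotopy pullbacks, and the unit $\el K\to\tint\Lambda_A\el K$ lies in $\V$.

For (ii), first let $E:C\to\Cat$ send all arrows into $\V$.
The pullback of $\tint E$ along $\sigma:[n]\to C$ has $E(\sigma n)$ as a reflective subcategory, and the reflection restricts to the transition functors $E(\sigma k)\to E(\sigma n)$.
Thus $N\tint E\to NC$ is $\V$-sharp.
By Lemma~\ref{sharp}, every strict pullback of $\tint E\to C$ is cartesian.

Now assume, as we may, that each $P(a)\to Y(a)$ is a Kan fibration.
Put $C=\tint\el Y$ and $E(a,y)=\el y^*P(a)$.
The hypothesis says that $E$ sends all arrows into $\V$.
The pullback of $\tint E$ to $\el Y(a)$ is $\tint\Lambda_{\el Y(a)}\el P(a)$, and the unit map into it from $\el P(a)$ lies in $\V$.
These units assemble to a map $\tint\el P\to\tint E$ over $C$, which lies in $\V$ by Lemma~\ref{elementary}(iii).
So the square in question is equivalent to a strict pullback of $\tint E\to C$.
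\end{proof}

\begin{rmk}\label{effective}
This is the meaning we give to ``$(\infty,1)$-exact''.
It implies that groupoid objects $X_\bullet$ are effective, by the usual argument: the d\'ecalage of $X_\bullet$ has homotopy colimit $X_0$, and its map to $X_\bullet$ has cartesian naturality squares.
If $X_1\to X_0\times X_0$ has 0-truncated homotopy fibers, then the quotient is 1-truncated.
So the 1-truncated objects are ``$(2,1)$-exact''.
\end{rmk}

\section{The derivator of a localizer}\label{sec:der}

We recall the definitions of~\cite[\S3]{Shu}.
A \textbf{left derivator} is a 2-functor $\D$ from $\Cat\op$ to large categories such that:
\begin{itemize}[leftmargin=5em]
\item[(Der1)] $\D$ sends sums indexed by projective sets to products.
\item[(Der2)] Each restriction $\D(A)\to\D(A_0)$ is conservative.
\item[(Der3L)] Each restriction $u^*$ has a specified left adjoint $u_!$.
\item[(Der4L)] For $u:A\to B$ and $v:I\to B$ with $I$ discrete, the mate $q_!\,p^*\to v^*u_!$ is invertible, where $p$ and $q$ are the projections of $(u/v)$.
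\end{itemize}
A \textbf{derivator} also satisfies the duals of the last two axioms.
An \textbf{ana-derivator} is one for which $u^*$ is an equivalence whenever $u$ is a weak equivalence; we use the same condition for left derivators.

\begin{defn}
A left derivator $\D$ is \textbf{pointwise} if a morphism $f$ of $\D(A)$ is invertible whenever $a^*f$ is invertible for each object $a:\one\to A$.
\end{defn}

Every cocomplete category gives an example.

\begin{lem}\label{pointwise-ana}
A pointwise left derivator is a left ana-derivator.
\end{lem}
\begin{proof}
Let $u$ be a weak equivalence.
Each $(u/ua)$ has a terminal object, so the unit of $u_!\dashv u^*$ is invertible at each $a$, and hence invertible.
Since $u$ is essentially surjective, $u^*$ is conservative.
So the counit is invertible too.
\end{proof}

\begin{defn}
For a localizer $\V$, let $\Ho_\V(A)$ be the localization of $\Cat^A$ at the maps with components in $\V$.
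We put
\[ \Sana=\Ho_\W\qquad\text{and}\qquad\Gana=\Ho_{\W_1}. \]
\end{defn}

Restriction makes $\Ho_\V$ a 2-functor.
By Proposition~\ref{basic-to-simp} and Theorem~\ref{correspondence}, we may equally use $\sSet^A$ in place of $\Cat^A$.

\begin{prop}[{cf.~\cite[\S3.1]{Mal}}]\label{kan}
For any localizer $\V$, the 2-functor $\Ho_\V$ satisfies (Der3L) and (Der4L), with $(u_!E)(b)=\tint_{(u/b)}E$.
\end{prop}
\begin{proof}
Let $\V_A$ consist of the functors $X\to Y$ over $A$ such that each $X/a\to Y/a$ lies in $\V$.
The counit of $\Lambda_A\dashv\tint$ has components in $\V$, so by a triangle identity the unit lies in $\V_A$.
Hence this adjunction induces an equivalence $(\Cat/A)[\V_A^{-1}]\simeq\Ho_\V(A)$.

Let $u:A\to B$.
For $X$ over $A$, the evident functor $\tint_{(u/b)}\Lambda_AX\to X/b$ has a left adjoint.
So Lemma~\ref{elementary}(iii) shows that composition with $u$ sends $\V_A$ into $\V_B$.
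The adjunction $\Lambda_B:\Cat/A\rightleftarrows\Cat^B:\tint u^*$ therefore descends to the localizations.
This gives $u_!E=\Lambda_B\tint E$, with unit represented by
\[ E(a)\longleftarrow\tint_{A/a}E\longrightarrow\tint_{(u/ua)}E. \]

In (Der4L), both $q_!\,p^*E$ and $v^*u_!E$ have value $\tint_{(u/vi)}E$ at $i$.
At an object $(a,\beta:ua\to vi)$ of $(u/v)$, the transpose of the mate is represented by $E(a)\leftarrow\tint_{A/a}E\to\tint_{(u/vi)}E$.
Since $(u/v)/(a,\beta)\cong A/a$, this is the unit of $q_!\dashv q^*$.
So the mate is invertible.
\end{proof}

\begin{prop}\label{spans}
If $\V$ is exact, then $\Ho_\V$ is a pointwise left derivator, and only the maps in $\V$ become invertible in $\Ho_\V(\one)$.
\end{prop}
\begin{proof}
By functorial replacement, it suffices to consider diagrams of Kan complexes.
Apply Brown's description of the homotopy category~\cite[Theorem 1]{Bro}, whose proof is constructive, to Proposition~\ref{brown}.
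It says that each morphism is represented by a span $X\leftarrow H\to Y$ whose left leg is a fibration with components in $\V$.
Two spans are equal exactly when they have a common refinement, up to homotopy, on which their right legs are homotopic.

The functor $\Ho_\V(\sum_iA_i)\to\prod_i\Ho_\V(A_i)$ is bijective on objects.
If $I$ is projective, we can choose a span for each $i$, and likewise a refinement and homotopies.
So the functor is full and faithful, which proves (Der1).

Suppose that a map $f$ becomes invertible in $\Ho_\V(\one)$.
Representing its inverse by a sufficiently fine span, we obtain $g$ such that $fg$ is homotopic to a map in $\V$, and so $fg\in\V$.
Then $g$ becomes invertible too, so there is $h$ with $gh\in\V$.
By 2-out-of-6, $f\in\V$.
Finally, if a span in $\sSet^A$ is invertible at each $a$, then its right leg has components in $\V$, so the span is invertible.
\end{proof}

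By Proposition~\ref{brown}, the left legs of these spans are the Kan fibrations each of whose fibers is $\V$-contractible.
Such a span specifies the value of a map up to a contractible space of choices, without making any choice.
This is the higher form of Makkai's anafunctors~\cite{Mak}.

For exact $\V$, call $X$ \textbf{$(-2)$-truncated} if it is $\V$-contractible, and \textbf{$(n+1)$-truncated} if all its path spaces are $n$-truncated.
These properties are invariant under $\V$, because $\V\subseteq\V^+$.

\begin{thm}\label{trunc}
Let $\V$ be exact and $n\ge0$.
Then $\Ho_\V\to\Ho_{\W_n}$ has a fully faithful right adjoint, whose image consists of the diagrams with $n$-truncated values.
In particular, $\Ho_{\W_n}$ is a pointwise left derivator.
Moreover, $\Ho_{\W_0}(A)\simeq\Set^A$, and $\Gana(A)$ is the localization of $\Gpd^A$ at the componentwise weak equivalences.
\end{thm}
\begin{proof}
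We show by induction on $n\ge-1$ that a map in $\W_n$ between $n$-truncated objects lies in $\V^+$, and hence in $\V$.
For $n=-1$, both sets of components are subsingletons, one is inhabited if the other is, and all path spaces are $\V$-contractible.
For $n\ge0$, the map is bijective on components, and it acts on path spaces by maps in $\W_{n-1}$ between $(n-1)$-truncated objects.

Let $\tau X$ be the $(n+1)$-coskeleton of a functorial Kan replacement of $X$.
It is a Kan complex, and $X\to\tau X$ lies in $\W_n$.
It is $n$-truncated, because $(\tau X)^{\Delta^{n+2}}\to(\tau X)^{\partial\Delta^{n+2}}$ is an isomorphism.
Therefore $\tau$ sends $\W_n$ into $\V$, and $X\to\tau X$ lies in $\V$ exactly when $X$ is $n$-truncated.
Applied componentwise, $\tau$ is the required right adjoint.
Axiom (Der1) and the pointwise condition pass to its image, and the other axioms hold by Proposition~\ref{kan}.

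For the last claim, use the natural maps from a category to its set of components and to its fundamental groupoid, which lie in $\W_0$ and $\W_1$ respectively.
Between sets $\W_0$ consists of the bijections, and between groupoids $\W_1$ consists of the weak equivalences.
\end{proof}

Note that only the maps in $\W_n$ become invertible in $\Ho_{\W_n}(\one)$, as one sees by applying $\tau$.
Also, $\Gana(\one)$ is the category of groupoids and isomorphism classes of anafunctors, by~\cite{Rob}.

\section{$\Sana$ is a free cocompletion}\label{sec:free}

We use the following notions from~\cite[\S\S5--6]{Shu}.
Given $u:A\to B$ and $v:B\to I$ with $I$ discrete, $u$ is a \textbf{$\D$-equivalence over $I$} if $(vu)_!(vu)^*\to v_!v^*$ is invertible.
We say that $\D$ is \textbf{$\mathscr T$-local} if every $\mathscr T$-equivalence is a $\D$-equivalence.
A left derivator $\mathscr T$ is a \textbf{relative free cocompletion of a point} if, for every $\mathscr T$-local left derivator $\D$, evaluation at the terminal object $*$ is an equivalence from the cocontinuous morphisms $\mathscr T\to\D$ to $\D(\one)$.

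In $\Ho_\V$ we have $(v_!v^*E)_i=B_i\times E_i$.
So if $\V$ is exact or is some $\W_n$, then $u$ is a $\Ho_\V$-equivalence over $I$ just when each fiber $u_i$ lies in $\V$.
(Use Lemma~\ref{elementary}(iii) in one direction, and $E=*$ in the other.)

\begin{thm}\label{relative}
If $\V$ is exact or is some $\W_n$ with $n\ge0$, then $\Ho_\V$ is a relative free cocompletion of a point.
\end{thm}
\begin{proof}
Let $\D$ be $\Ho_\V$-local and $M\in\D(\one)$.
Define $\Phi:\Cat/A\to\D(A)$ by sending $p:X\to A$ to $p_!M_X$, where $M_X$ is the constant diagram.
By (Der4L), the restriction of $\Phi(X)$ to $A_0$ is the left extension of a constant diagram along $\sum_aX/a\to A_0$.
Hence $\Phi$ inverts $\V_A$, by locality and (Der2).

Put $E\odot M=\Phi(\tint E)$.
By~\cite[Lemma 6.2]{Shu}, this is pseudonatural in $A$; the constraints come from the pullback squares relating $\tint u^*E$ to $\tint E$.
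It inverts the maps with components in $\V$, so it defines a morphism $G=(-\odot M):\Ho_\V\to\D$.
This is functorial in $M$, and $G(*)\cong M$.

We check that $G$ is cocontinuous.
Every object of $\Ho_\V(A)$ is isomorphic to $p_!(*)=\Lambda_AX$ for some $p:X\to A$.
By pasting of mates for $p$ and $u:A\to B$, it therefore suffices to show that $p_!G(*)\to G(p_!*)$ is invertible for all $p$.
The unit $*\to p^*p_!*$ is the span $*\leftarrow\Lambda_XX\to p^*\Lambda_AX$.
So the composite of this mate with the isomorphism $p_!G(\Lambda_XX)\to p_!G(*)$ is the image under $\Phi$ of
\[ \tint\Lambda_XX\longrightarrow\tint p^*\Lambda_AX\longrightarrow\tint\Lambda_AX. \]
This functor commutes with the two unit maps out of $X$.
Both lie in $\V_A$, by the proof of Proposition~\ref{kan}, so $\Phi$ inverts it.

Conversely, let $G:\Ho_\V\to\D$ be any cocontinuous morphism.
In $\Ho_\V$ itself, the counit gives an isomorphism $E\odot*=\Lambda_A\tint E\to E$, natural in $E$ and compatible with restriction.
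Since $\odot$ is built from restrictions and left extensions, we obtain
\[ G(E)\cong G(E\odot*)\cong E\odot G(*), \]
naturally in $G$ and $E$ and compatibly with restriction.
\end{proof}

\begin{thm}\label{absolute}
Every pointwise left derivator $\D$ is $\Sana$-local.
Thus $\Sana$ is the free cocompletion of a point among pointwise left derivators.
\end{thm}
\begin{proof}
Let $\B$ be the class of $\D$-equivalences over $\one$, that is, the functors $X\to Y$ such that $\colim_XM\to\colim_YM$ is invertible for all $M\in\D(\one)$.
It satisfies (L1), and (L2) by~\cite[Lemma 3.5]{Shu}.
For (L3), suppose that $X\to Y$ is a functor over $A$, with structure maps $p$ and $q$, and that each $X/a\to Y/a$ lies in $\B$.
By (Der4L), $p_!M_X\to q_!M_Y$ is invertible at each $a$.
Since $\D$ is pointwise, this map is invertible, and so is its colimit over $A$.
Thus $\B$ is a basic localizer, and $\W\subseteq\B$ by Theorem~\ref{correspondence}.

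Now let $u:A\to B$ be a functor over $I$ whose fibers lie in $\W$, and let $M\in\D(I)$.
At $i$, the map $(vu)_!(vu)^*M\to v_!v^*M$ is $\colim_{A_i}M_i\to\colim_{B_i}M_i$.
This is invertible for each $i$, so $u$ is a $\D$-equivalence over $I$.
The last claim follows from Corollary~\ref{exact} and Theorem~\ref{relative}.
\end{proof}

Axiom (Der1) for $\D$ was not used, so the theorem also holds if it is imposed only for finite sums.
With choice, we recover the theorem of Heller and Cisinski, by Example~\ref{cech}.
We have now proved Theorem~\ref{main}(i)--(iii), and we can collect the assertions of~\cite[Conjectures 8.2 and 8.3]{Shu}.

\begin{cor}
$\Sana$ and $\Gana$ are left ana-derivators and relative free cocompletions of a point, and they are exact in the sense of Remark~\ref{effective}.
Every weak equivalence of categories is an equivalence for both.
The 1-truncated objects of $\Sana$ form $\Gana$, and the 0-truncated objects form $\Set$.
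Moreover, $\Set$ is $\Gana$-local and $\Gana$ is $\Sana$-local, whereas the derivators $\Set_{\mathsf{pos}}$ and $\Set_{\mathsf{reg}}$ of~\cite{Shu} are local for neither unless the axiom of choice holds.
The same statements hold with $\Ho_{\W_\infty}$ in place of $\Sana$.
\end{cor}
\begin{proof}
Only the claims about locality remain.
The positive ones follow from $\W\subseteq\W_\infty\subseteq\W_1\subseteq\W_0$.
For a surjection $E\to B$, the functor from its kernel pair to $B$ is a weak equivalence over $B$.
By~\cite[Propositions 5.15 and 5.18]{Shu}, it is a $\Set_{\mathsf{pos}}$- or $\Set_{\mathsf{reg}}$-equivalence over $B$ only if the surjection splits.
\end{proof}

The same example excludes the theory of groupoids and ordinary functors, whose equivalences have quasi-inverses.
What is left of Conjecture 8.4 is the assertion that $\Sana$ is free among \emph{all} ana-derivators.
Theorem~\ref{absolute} proves this for the pointwise ones, and some such restriction is necessary.

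\begin{eg}\label{literal}
Work in ZF with a universe, and suppose that every projective set is finite.
This holds if countable choice fails but every infinite set has a countably infinite subset, as can be arranged by a small symmetric extension~\cite[Chapter 8]{Jec}.
Let $y$ be the Yoneda embedding of $\Set$ into its topos of large sheaves for the coherent topology.
Let $\D(A)$ be the category of internal diagrams on $yA$, strictified in the usual way.
Since $y$ preserves finite limits, finite sums and surjections, $\D$ is an ana-derivator.

The infinite zigzag $Z=(0\to1\leftarrow2\to\cdots)$ is $\W$-contractible.
However, the colimit in $\D$ of the terminal diagram on $Z$ is $\pi_0(yZ)$, which is not terminal.
Indeed, the identity and the constant map $\mathbb N\to Z_0$ remain distinct in it, because no finite cover of $\mathbb N$ makes their distance bounded.
So no cocontinuous morphism $\Sana\to\D$ sends the point to the terminal object.
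\end{eg}

\section{Limits of groupoids}\label{sec:limits}

The axiom \textbf{WISC} provides, for each small set $S$, a small family of surjections onto $S$ such that every surjection from a small set onto $S$ is refined by one of them.
Since the adjoints in a derivator are specified, we take these families to be specified too.
In ZF this costs nothing, as we can use the least rank that contains such a family.

\begin{thm}
If WISC holds, then $\Gana$ is a derivator.
\end{thm}
\begin{proof}
Write $\nabla S$ for the codiscrete groupoid on a set $S$.
For $X:C\to\Gpd$, a \emph{section} of $X$ is a pair $(H,\phi)$, where $H:C\to\Set$ has inhabited values and $\phi:\nabla H\to X$ is strictly natural.
A morphism $(H,\phi)\to(H',\phi')$ is an extension of $\phi$ and $\phi'$ to $\nabla(H+H')$.
Sections form a groupoid: to compose, pass through any element of the middle set, and note that the result does not depend on it.
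The restriction of $(H,\phi)$ along any map $H'\to H$, with $H'$ having inhabited values, is canonically isomorphic to $(H,\phi)$.

Fix $u:A\to B$.
For each $b$ and each surjection $Q\to(b/u)_0$ in the family given by WISC, form the diagram on $(b/u)$ freely generated by $Q$.
Every $H:(b/u)\to\Set$ with inhabited values receives a map from one of these diagrams.
Let $\mathcal K$ be the small family consisting of all their values, together with a singleton.
For $X:A\to\Gpd$, let $RX(b)$ be the groupoid of those sections of $X$ over $(b/u)$ whose values $H(c)$ are specified members of $\mathcal K$.
This groupoid is small, and restriction makes it a strict functor of $b$.

The functor $R$ preserves componentwise weak equivalences $f:X\to X'$.
Full faithfulness is clear.
Given a section $(H,\phi)$ of $X'$, the triples $(h,x,fx\cong\phi h)$ form a section of $X$ whose image is isomorphic to $(H,\phi)$, and we can restrict this to one with values in $\mathcal K$.
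So $R$ descends to $\Gana(A)\to\Gana(B)$.

The unit $\eta:Y\to Ru^*Y$ sends $y\in Y(b)$ to the section with $H=1$ whose value at $(a,\beta:b\to ua)$ is $\beta y$.
For the counit, let $TX(a)$ have as objects the pairs $(z,h)$ with $z=(H,\phi)\in RX(ua)$ and $h\in H(a,1_{ua})$, and as morphisms those of $RX(ua)$.
We have maps
\[ u^*RX\xleftarrow{\ \pi\ }TX\xrightarrow{\ e\ }X,\qquad\pi(z,h)=z,\quad e(z,h)=\phi(h), \]
natural in $X$.
Here $\pi$ is a componentwise weak equivalence, and we put $\varepsilon=e\pi^{-1}$.

The map $u^*\eta$ lifts through $\pi$ by $y\mapsto(\eta y,*)$, and the composite of this lift with $e$ is the identity.
This gives one triangle identity.
For the other, define $l:RX\to RTX$ by sending $z=(H,\phi)$ to $(H,\psi)$, where $\psi$ sends $h\in H(a,\beta)$ to $(\beta z,h)$ and sends arrows to the identity of $\beta z$.
Then $Re\circ l=1$.
Also $R\pi(lz)$ is the restriction of $\eta z$ along $H\to1$.
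So $R\pi\circ l$ is isomorphic to $\eta$, naturally in $z$ and $b$, and the two are equal in $\Gana(B)$.
Hence $R\varepsilon\circ\eta=1$.

Thus $R$ is right adjoint to $u^*$.
Finally, all comma squares are exact in a left derivator by~\cite[Lemma 3.6]{Shu}, so the dual of (Der4L) follows by passing to adjoints.
\end{proof}

\section{Interpretation in sheaves}\label{sec:sheaves}

In this section the metatheory is ZFC with an inaccessible cardinal $\kappa$.
Let $C$ be a $\kappa$-small site with finite limits, and let $\E$ be its topos of sheaves.
Every Grothendieck topos has a site with finite limits.
We interpret the preceding sections in $\E$, using the universe of maps with $\kappa$-small fibers~\cite{Str}.
All simplicial sheaves and presheaves below are $\kappa$-small.

Let $\X$ be the $\infty$-topos of sheaves of $\kappa$-small spaces on $C$.
It is the localization of presheaves of spaces at the covering sieves, and it is the 1-localic $\infty$-topos associated to $\E$~\cite[\S\S6.2.2 and 6.4.5]{Lur}.
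Write $|X|$ for the image in $\X$ of a simplicial presheaf $X$, and $aX$ for its levelwise sheafification.
Since $|X|=\colim_naX_n$, the map $|X|\to|aX|$ is an equivalence.

\begin{thm}\label{semantics}
A map $f$ of simplicial sheaves lies in $\W$, in the internal logic of $\E$, if and only if $|f|$ is an equivalence.
Consequently, the $\infty$-categorical localization of simplicial sheaves at these maps is $\X$.
\end{thm}
\begin{proof}
For $I\in\E$, consider the maps $f$ of simplicial objects over $I$ such that $|f|$ is an equivalence.
Since colimits in $\X$ are universal, this condition is stable under pullback and local in $I$.
So it defines an internal class of maps, which we claim is a localizer.

The 2-out-of-6 property is clear, and (S3) holds because $|-|$ sends double mapping cylinders to pushouts.
For (S2), the internal statement that each member of a $J$-indexed family lies in the class says that the family, as a map over $J$, is inverted by $|-|$.
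The sum of the family is that same map.
Finally, an internal strong equivalence locally factors as an $\omega$-composite of pushouts of sums of maps $J\times\Lambda^n_k\to J\times\Delta^n$, followed by a map with a filling function for boundaries.
The first factor is inverted because these colimits are homotopy colimits, and the second is an objectwise trivial fibration.
This proves the claim, and by minimality it proves ``only if''.

For the converse, let $\mathcal U$ be the class of maps $f$ of simplicial \emph{presheaves} such that $af$ lies internally in $\W$.
It has the 2-out-of-6 property, and it is closed under sums, double mapping cylinders and fat realizations.
It contains $Y\times g$ for any presheaf of sets $Y$ and any weak equivalence $g$ of simplicial sets, since $g$ factors as an anodyne cell complex followed by a homotopy equivalence.
The main point is that $\mathcal U$ contains all objectwise weak equivalences.

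To prove this, consider the bar construction
\[ BX=\Big\|\,n\mapsto\sum_{c_0\to\dots\to c_n}C(-,c_0)\times X(c_n)\Big\| \]
with its augmentation $BX\to X$.
By the closure properties just listed, $B$ sends objectwise weak equivalences into $\mathcal U$.
Call $X$ \emph{good} if $BX\to X$ lies in $\mathcal U$.
It suffices to show that every $X$ is good.

Representables are good, by an extra degeneracy and (K3).
Since $B$ commutes with sums and fat realizations, these preserve goodness.
If an objectwise weak equivalence lies in $\mathcal U$ and has a good domain, then its codomain is good.
Applying this to $\|X\|\to X$ shows that $X$ is good if each $X_n$ is.
Applying it to Example~\ref{cech} shows that a presheaf of sets $X$ is good if there is an epimorphism $Y\to X$ all of whose fiber powers $Y\times_X\dots\times_XY$ are good.

We use the last observation twice, each time with $Y$ a sum of representables.
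If $X$ is a subpresheaf of a representable, then the fiber powers are sums of representables, because $C$ has pullbacks.
So such an $X$ is good.
If $X$ is arbitrary, then the fiber powers are sums of subpresheaves of representables, because $C$ has products.
So every presheaf of sets is good, and therefore so is every simplicial presheaf.

Thus $\mathcal U$ determines a class of morphisms of presheaves of spaces that contains the equivalences, satisfies 2-out-of-3, and is closed under small colimits.
It contains the inclusions of covering sieves, since $a$ inverts them.
By~\cite[Proposition 5.5.4.15]{Lur}, it contains every map inverted by $|-|$.
This proves ``if''.
The last claim follows because $|-|$ inverts each map $X\to aX$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{cor}
The statement $\W=\W_\infty$ holds in $\E$ if and only if $\X$ is hypercomplete.
Hence topos logic with a universe does not prove that $\W_\infty$ is the minimal basic localizer, or that $\Ho_{\W_\infty}$ is the free cocompletion of a point among pointwise left derivators.
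This remains so if excluded middle is added.
\end{cor}
\begin{proof}
The internal homotopy groups of a simplicial sheaf $X$ are the homotopy sheaves of $|X|$.
So $f$ lies internally in $\W_\infty$ exactly when $|f|$ is $\infty$-connected.
The first claim follows from Theorem~\ref{semantics}, applied to $\E$ and its slices over the objects of $C$.
Hypercompleteness fails for sheaves on the Hilbert cube~\cite[Counterexample 6.5.4.8]{Lur}.
By an example of Wieland, it also fails for the Boolean topos of continuous $\mathbb Z_p$-sets~\cite[Warning 7.2.2.31]{Lur}.

If $\Ho_{\W_\infty}$ were free, it would have a cocontinuous morphism to $\Sana$ preserving the point.
This would send $\colim_A*$ to $\colim_A*$, naturally in $A$.
So every functor in $\W_\infty$ would be invertible in $\Sana(\one)$, and would lie in $\W$ by Proposition~\ref{spans}.
\end{proof}

\section{Conclusions and speculations}

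We have compared three classes of maps that coincide classically:
\[ \{\text{strong equivalences}\}\subseteq\W\subseteq\W_\infty. \]
The first inclusion is an equality exactly when the axiom of choice holds.
The second is an equality exactly when Whitehead's theorem holds in $\Sana$.
Grothendieck's axioms select the middle class.
The resulting theory resembles homotopy type theory, although it is built entirely from sets: its 0-types are the sets, it satisfies descent, and it does not prove Whitehead's theorem.

Two questions seem to us the most pressing.
The first is whether WISC makes $\Sana$ or $\Ho_{\W_\infty}$ complete.
We expect the argument of \S\ref{sec:limits} to extend to each $\Ho_{\W_n}$, with one use of WISC in each dimension.
The first real test is then a countable product $\prod_nK(A_n,n)$, for which infinitely many successive covers appear to be needed.

The second is whether $\W=\W_\infty$ can fail in ZF itself.
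Our Boolean counterexample corresponds to a permutation model, and the definition of $\W$ quantifies over all small simplicial sets, so the Jech--Sochor transfer theorem does not apply directly.
By Theorem~\ref{semantics}, the question becomes one about hypercompleteness of the $\infty$-toposes associated to symmetric extensions.

\end{document}
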